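# Kahn's edge-coloring conjecture for hypergraphs with large multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn conjectured that the list chromatic index of a multihypergraph with edges of bounded size is asymptotic to its fractional chromatic index. This is known for multigraphs and for hypergraphs with small codegrees. We prove it for all multihypergraphs whose edge multiplicities tend to infinity, however slowly, with no assumption on the codegrees or on the number of vertices. For the ordinary chromatic index we obtain $\chi'\le\chi'_f+O(\sqrt{d\,\chi'_f})$, where $d$ is the largest number of distinct edges at a vertex. In particular, every graph $G$ of bounded degree has a $b$-fold coloring with $b\,\chi_f(G)+O(\sqrt b)$ colors, and we show that this error term is optimal.

The proof repeatedly merges pairs of matchings. The merges are chosen by a random walk that all vertices share and that each vertex corrects by an orthogonal projection. The corrections remove the fluctuations at all edges simultaneously, so the error does not depend on the size of the hypergraph.

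## 1 Introduction

An edge coloring partitions the edges of a hypergraph into matchings. The standard lower bound on the number of colors comes from the linear relaxation of this partition problem, and a basic question is when this bound is close to the truth.

We consider finite multihypergraphs $H$ that are *$k$-bounded*, meaning that every edge has between $1$ and $k$ vertices. We write $\Delta(H)$ for the maximum degree, $\chi'(H)$ for the chromatic index and $\chi'_\ell(H)$ for the list chromatic index. The *fractional chromatic index* is
$$
\chi'_f(H)=\min\Big\{\sum_M w_M \;\Big|\; w\ge0,\ \sum_{M\ni e}w_M\ge1\text{ for every edge }e\Big\},
$$
where $M$ ranges over the matchings of $H$. We always have $\Delta\le\chi'_f\le\chi'\le\chi'_\ell$. In 1996, Kahn proposed that the last three quantities agree asymptotically.

**Conjecture 1 (Kahn [12]).** For all $k$ and $\varepsilon>0$ there is a $K$ such that every $k$-bounded multihypergraph $H$ satisfies $\chi'_\ell(H)\le\max\{(1+\varepsilon)\chi'_f(H),K\}$.

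Two cases are classical. If all codegrees are $o(\Delta)$, the bound follows from the theorem of Pippenger and Spencer [23] and its list version by Kahn [12]. For $k=2$, Kahn proved it using hard-core distributions on matchings [13, 14]. The corresponding statement for $\chi'$ was extended to vertex colorings of quasi-line graphs [17] and sharpened to an additive error of one by the proof of the Goldberg–Seymour conjecture [6]. See [16] for a survey. Recent work on larger $k$ includes [10] and the proof of the Alon–Kim conjecture [24]. These results bound $\chi'$ in terms of $\Delta$ rather than $\chi'_f$.

We study a third regime, in which edges have large multiplicity and codegrees are arbitrary. If every multiplicity is much larger than the logarithm of the number of edges, one can sample the color classes independently from an optimal fractional coloring and apply a union bound. The Lovász local lemma does not remove the logarithm from this argument, because every bad event depends on all sampled matchings.

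Our main result removes it. Let $d(H)$ be the largest number of *distinct* edges that contain a common vertex.

**Theorem 2.** For all $k$ and $\varepsilon>0$ there is a $K$ such that every $k$-bounded multihypergraph $H$ satisfies
$$
\chi'_\ell(H)\le(1+\varepsilon)\chi'_f(H)+K\,d(H).
$$

Hence $\chi'_\ell(H)=(1+o(1))\chi'_f(H)$ whenever $d(H)=o(\Delta(H))$. If every edge has multiplicity at least $m$, then $d(H)\le\Delta(H)/m$. So a multiplicity that depends only on $k$ and $\varepsilon$ guarantees the bound of Conjecture 1. To our knowledge, this is new for every $k\ge3$, even for $\chi'$.

For the chromatic index we obtain an explicit error term. Throughout, $\Lambda=1+\ln k$.

**Theorem 3.** Every $k$-bounded multihypergraph $H$ satisfies
$$
\chi'(H)\le\chi'_f(H)+33k^2\sqrt{\Lambda\,d(H)\,\chi'_f(H)} .
$$

Sections 1.1 and 1.2 describe the method and its relation to earlier techniques. Section 1.3 treats graphs of bounded degree, and Section 1.4 lists what our results leave open.

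### 1.1 Rounding by halving

We write a fractional coloring as a very long list of matchings and halve the list until it has the desired length. Halving is a standard rounding scheme in discrepancy theory [18]. Its usual form, which keeps one member of each pair, would again cost a logarithm of the number of edges.

Instead, every vertex chooses between the two matchings of a pair, and an edge survives if all its vertices choose a matching that contains it. The choices must be balanced for every edge, and the vertices of an edge must almost always agree. We show that both can be achieved at once.

**Lemma 4.** Let $(M_j^+,M_j^-)_{j\in J}$ be finitely many pairs of matchings in a $k$-bounded multihypergraph, and let $n(e)$ be the number of these $2|J|$ matchings that contain $e$. For every $\eta>0$ there are matchings $N_j\subseteq M_j^+\cup M_j^-$, $j\in J$, such that every edge $e$ lies in at least
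$$
\frac{n(e)}2-\frac{\eta\Lambda\,n(e)}2-\frac{3k^2}{\eta}-2k
$$
of them.

If $n(e)\le m$ for all $e$, the choice $\eta=m^{-1/2}$ gives a loss of $O_k(\sqrt m)$ at every edge. This is the order of one standard deviation of a random choice.

### 1.2 A shared walk with local projections

Each vertex holds a vector in $\mathbb R^J$ whose final signs determine its choices. If all vertices followed the same random walk, they would agree, but some edges would be unlucky. We therefore give each edge a potential that predicts its final count. Every vertex projects the common increment onto the orthogonal complement of the gradients of the potentials of its edges. All first-order fluctuations then vanish, and the potentials evolve almost deterministically.

Projected random walks are the basis of constructive discrepancy theory [3, 19], and correlated Brownian motions were used to round constraint satisfaction problems in [1]. Perturbing in normal directions, so that only a second-order change remains, goes back to Nash [20].

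In our setting, different vertices use different projections and so drift apart. The cost at a vertex is governed by the diagonal of its projection, whose trace can be as large as its degree. Two observations control this cost. First, Hall's theorem splits the diagonal among the incident edges so that each receives at most one unit. Second, for logistic potentials the cost can be moved from one edge to another by a small drift.

### 1.3 Graphs of bounded degree

A *$b$-fold coloring* of a graph $G$ assigns $b$ colors to each vertex so that adjacent vertices receive disjoint sets. Let $\chi_b(G)$ be the least number of colors needed. The ratio $\chi_b(G)/b$ converges to the fractional chromatic number $\chi_f(G)$, but the least $b$ attaining the limit can be exponential in the order of $G$ [7]. Colorings with bounded $b$ were constructed for several graph classes in [5].

Let $H_G$ have, for each vertex $x$ of $G$, one edge consisting of $x$ and the edges of $G$ at $x$. Matchings of $H_G$ are independent sets of $G$. Moreover, $H_G$ is $(\Delta(G)+1)$-bounded and $d(H_G)\le2$. Applying Theorem 3 to $b$ copies of each edge of $H_G$, and using $\chi_f(G)\le\Delta(G)+1$, gives a uniform rate of convergence.

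**Corollary 5.** For every $\Delta$ there is a $C$ such that $\chi_b(G)\le b\,\chi_f(G)+C\sqrt b$ for all $b$ and all graphs $G$ of maximum degree at most $\Delta$.

In the same way, Theorem 2 shows that lists of size $\lceil(1+\varepsilon)b\,\chi_f(G)\rceil$ admit a $b$-fold coloring once $b\ge b_0(\Delta,\varepsilon)$. Alon, Tuza and Voigt [2] proved that the fractional choice number equals $\chi_f$, with $b$ depending on the graph.

The square root cannot be improved.

**Theorem 6.** There are constants $\Delta_0$ and $c>0$ such that, for every sufficiently large $b$, some graph $G$ of maximum degree at most $\Delta_0$ satisfies $\chi_b(G)\ge b\,\chi_f(G)+c\sqrt b$.

Thus, for $k>\Delta_0$ and bounded $d(H)$, the largest possible gap $\chi'-\chi'_f$ has order exactly $\sqrt{\chi'_f}$.

### 1.4 Outlook

Our theorems give no asymptotic information when $d(H)$ is comparable to $\Delta(H)$, and we make no claim about Conjecture 1 in that range. Within our range, it would be interesting to know whether Theorem 3 holds for $\chi'_\ell$, and whether the lower bound already occurs for $k=3$. We have not optimized the dependence on $k$.

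## 2 Preliminaries

### 2.1 Colorings

Parallel edges are regarded as different objects, and we assume that $H=(V,E)$ has at least one edge. We write $bH$ for the multihypergraph obtained by replacing every edge with $b$ copies. The definition of $\chi'_f$ shows that $\chi'_f(bH)=b\,\chi'_f(H)$ and that $\chi'_f$ is subadditive under unions of edge sets. Greedy coloring gives
$$
1\le d(H)\le\Delta(H)\le\chi'_f(H)\le\chi'(H)\le k\Delta(H). \tag{1}
$$

### 2.2 Merging pairs of matchings

Let $(M_j^+,M_j^-)_{j\in J}$ be pairs of matchings. For an edge $e$, let $J_e$ be the set of $j$ such that $e$ lies in exactly one of $M_j^+$ and $M_j^-$. For $j\in J_e$, let $s_{ej}\in\{\pm1\}$ be the sign of that matching. For $x\in\{\pm1\}^{V\times J}$, define
$$
N_j(x)=(M_j^+\cap M_j^-)\cup\{e\mid j\in J_e\text{ and }x_{vj}=s_{ej}\text{ for all }v\in e\}.
$$

**Observation 7.** For all $v$ and $j$, at most two edges $e\ni v$ have $j\in J_e$. If there are two, their signs $s_{ej}$ are opposite. An edge of $M_j^+\cap M_j^-$ meets no other edge of $M_j^+\cup M_j^-$. Consequently, every $N_j(x)$ is a matching.

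### 2.3 Rounding linear forms

We use the rounding theorem of Beck and Fiala in the following form, and recall its short proof.

**Lemma 8 ([4]).** Let $B$ be a real matrix whose columns, indexed by $J$, have $\ell_1$-norm at most $2$. For every $p\in[0,1]^J$ there is a $p'\in\{0,1\}^J$ with $\|B(p'-p)\|_\infty\le2$.

*Proof.* Call a row active if its $\ell_1$-norm on the currently fractional coordinates exceeds $2$. As long as there are fractional coordinates, they outnumber the active rows. We can therefore move them, keeping the values of all active rows fixed, until one becomes integral. Once a row is inactive, its value changes by at most $2$ in total. ∎

## 3 Analysis of the projected walk

Fix a $k$-bounded multihypergraph, pairs of matchings as in Section 2.2, and parameters $\eta>0$ and $r,\gamma\ge0$. Let $\sigma(x)=1/(1+\exp(-x))$ be the logistic function. For $z\in\mathbb R^{V\times J}$, define $y_e(z)\in[0,1]^{J_e}$ by
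$$
y_{ej}(z)=\prod_{v\in e}\sigma\Big(\frac{s_{ej}z_{vj}}\eta-r\Big).
$$
This is a smooth substitute for the indicator that $e$ survives in pair $j$. Set $\alpha=\frac12-\frac12\eta(r+\Lambda)$, and let $\mathbf 1$ denote the all-ones vector. The goal of this section is the following lemma.

**Lemma 9.** For each edge $e$, let $f_e\colon\mathbb R^{J_e}\to\mathbb R$ be smooth and concave, with $0\le\partial_jf_e\le1$ for all $j$ and $\sum_j|\partial_j^2f_e|\le\gamma$ everywhere. Then there is a $z$ such that every edge $e$ satisfies
$$
f_e(y_e(z))\ge f_e(\alpha\mathbf 1)-\frac{(3+\gamma)k^2}{\eta}.
$$

### 3.1 Smoothed indicators

Let $Z$ be a standard Gaussian random variable. For $x\in\mathbb R^e$ and $t\in[0,1]$, put
$$
\varphi_e(x)=\prod_{v\in e}\sigma(x_v/\eta-r),\qquad U_e(t,x)=\mathrm E\big[\varphi_e(x+\sqrt{1-t}\,Z\mathbf 1)\big].
$$
Let $\rho(t)=(2\pi(1-t))^{-1/2}$.

**Lemma 10.** All partial derivatives of $U_e$, of every order, are bounded on $[0,1]\times\mathbb R^e$. For $t<1$ and $u,v\in e$, we have

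- (a) $\partial_tU_e+\frac12\sum_{u,v\in e}\partial_u\partial_vU_e=0$,
- (b) $0\le\partial_vU_e\le\min\{1/\eta,\rho(t)\}$,
- (c) $|\partial_u\partial_vU_e|\le\partial_vU_e/\eta$,
- (d) $U_e(0,0)\ge\alpha$.

*Proof.* Part (a) is the backward heat equation in direction $\mathbf 1$. All derivatives of $\varphi_e$ are bounded, so the same holds for the spatial derivatives of $U_e$. By (a), it also holds for derivatives that involve $t$.

From $\sigma'=\sigma(1-\sigma)$ and $\sigma''=\sigma'(1-2\sigma)$ we get $0\le\partial_v\varphi_e\le1/\eta$ and $|\partial_u\partial_v\varphi_e|\le\partial_v\varphi_e/\eta$. Taking expectations gives (c) and all of (b) except the bound by $\rho(t)$. For that bound, note that $\psi(s)=\varphi_e(x+s\mathbf 1)$ increases from $0$ to $1$, and that the density of $\sqrt{1-t}\,Z$ is at most $\rho(t)$. Hence
$$
\sum_{v\in e}\partial_vU_e(t,x)=\mathrm E[\psi'(\sqrt{1-t}\,Z)]\le\rho(t).
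$$

For (d), let $\omega$ be independent of $Z$ with distribution function $\sigma^k$. Then $\Pr[\omega>s]\le\min\{1,k\exp(-s)\}$, so $\mathrm E[\max\{\omega,0\}]\le\Lambda$. Therefore
$$
U_e(0,0)\ge\mathrm E[\sigma(Z/\eta-r)^k]=\Pr[Z\ge\eta(r+\omega)]\ge\frac12-\frac{\eta(r+\Lambda)}{\sqrt{2\pi}}\ge\alpha. \qquad ∎
$$

### 3.2 Sharing the cost of a projection

**Lemma 11.** Let $B$ be a real matrix with row set $R$ and column set $J$, and let $Q$ be the orthogonal projection of $\mathbb R^J$ onto its row space. There are numbers $q_j^e\ge0$, for $e\in R$ and $j\in J$, that vanish whenever $B_{ej}=0$ and satisfy
$$
\sum_{e\in R}q_j^e=Q_{jj}\quad\text{for all }j,\qquad\sum_{j\in J}q_j^e\le1\quad\text{for all }e.
$$

*Proof.* For $X\subseteq J$, let $B_X$ consist of the columns in $X$, and let $R(X)$ be the set of nonzero rows of $B_X$. We have $Q=B^{\mathsf T}(BB^{\mathsf T})^+B$, where $+$ denotes the pseudoinverse. The principal submatrix of $Q$ on $X$ is thus $B_X^{\mathsf T}(BB^{\mathsf T})^+B_X$, which has rank at most $|R(X)|$. Its eigenvalues lie in $[0,1]$, so
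$$
\sum_{j\in X}Q_{jj}\le|R(X)|.
$$
This is Hall's condition for sending a supply of $Q_{jj}$ from each column, along nonzero entries, to rows of capacity one. The max-flow min-cut theorem gives the required numbers. ∎

### 3.3 Bounding the loss

*Proof of Lemma 9.* Write $U_{ej}=U_e\big(t,(s_{ej}z_{vj})_{v\in e}\big)$. Likewise, $\partial_vU_{ej}$ and $\partial_u\partial_vU_{ej}$ denote the derivatives of $U_e$ evaluated at this point. The potential of $e$ is
$$
F_e(t,z)=f_e\big((U_{ej})_{j\in J_e}\big).
$$
We have $F_e(1,z)=f_e(y_e(z))$. By Lemma 10(d) and monotonicity, $F_e(0,0)\ge f_e(\alpha\mathbf 1)$.

**The walk.** Let $h$ be the reciprocal of a large integer, and let $\kappa=3k/(2\eta)$. Start at $z=0$. At each time $t=0,h,\dots,1-h$, perform the following step.

For each vertex $v$, let $B_v$ be the matrix whose rows are the gradients $\nabla_{z_v}F_e(t,z)\in\mathbb R^J$, one for each edge $e\ni v$. The row of $e$ is supported on $J_e$. Let $Q_v$ be the projection onto the row space of $B_v$, let $q_{vj}=(Q_v)_{jj}$, and let $q_{vj}^e$ be the numbers from Lemma 11. Define the drift $\delta_v\in\mathbb R^J$ by
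$$
\delta_{vj}=-\kappa\sum_{e\ni v:\ j\in J_e}s_{ej}\,q_{vj}^e .
$$
Draw one fresh uniform vector $\xi\in\{\pm1\}^J$, common to all vertices, and update
$$
z_v\leftarrow z_v+\sqrt h\,w_v+h\,\delta_v,\qquad\text{where }w_v=(I-Q_v)\xi .
$$
By Observation 7, for all $v\in e$ and $j\in J_e$,
$$
s_{ej}\delta_{vj}=-\kappa q_{vj}^e+\kappa(q_{vj}-q_{vj}^e)=\kappa q_{vj}-2\kappa q_{vj}^e. \tag{2}
$$

**One step.** In the rest of this proof, constants in $O(\cdot)$ may depend on the whole instance but not on $h$. The vectors $w_v$ and $\delta_v$ are bounded, and so are the derivatives of $F_e$ up to order three. By construction, $\langle\nabla_{z_v}F_e,w_v\rangle=0$ for all $v$ and $e$. Taylor's theorem therefore shows that one step changes $F_e$ by $hX_e+O(h^{3/2})$, where
$$
X_e=\sum_{j\in J_e}\partial_jf_e\cdot A_{ej}+\frac12\zeta^{\mathsf T}(\nabla^2f_e)\zeta,
$$
$$
A_{ej}=\partial_tU_{ej}+\frac12\sum_{u,v\in e}\partial_u\partial_vU_{ej}\,w_{uj}w_{vj}+\sum_{v\in e}\partial_vU_{ej}\,s_{ej}\delta_{vj},\qquad
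\zeta_j=s_{ej}\sum_{v\in e}\partial_vU_{ej}\,w_{vj}.
$$
We bound the expectation of $X_e$ over $\xi$, given the past.

Let $\iota_j$ be the $j$-th unit vector. Since $\|Q_v\iota_j\|^2=q_{vj}$ and
$$
\mathrm E[w_{uj}w_{vj}]=1-q_{uj}-q_{vj}+\langle Q_u\iota_j,Q_v\iota_j\rangle,
$$
we have $|\mathrm E[w_{uj}w_{vj}]-1|\le\frac32(q_{uj}+q_{vj})$. By Lemma 10(a) and (c), the first two terms of $A_{ej}$ together have expectation at least
$$
-\frac32\sum_{v\in e}q_{vj}\sum_{u\in e}|\partial_u\partial_vU_{ej}|\ge-\kappa\sum_{v\in e}q_{vj}\,\partial_vU_{ej}.
$$
Adding the drift term and using (2) and Lemma 10(b), we obtain
$$
\mathrm E[A_{ej}]\ge-2\kappa\sum_{v\in e}q_{vj}^e\,\partial_vU_{ej}\ge-2\kappa\rho(t)\sum_{v\in e}q_{vj}^e .
$$
Only the shares assigned to $e$ remain. As $0\le\partial_jf_e\le1$ and $\sum_jq_{vj}^e\le1$, it follows that
$$
\sum_{j\in J_e}\partial_jf_e\cdot\mathrm E[A_{ej}]\ge-2\kappa k\rho(t)=-\frac{3k^2}\eta\rho(t). \tag{3}
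$$

Next, $\zeta=\sum_{v\in e}D_v(I-Q_v)\xi$, where $D_v$ is the $J_e\times J$ matrix whose only nonzero entries are $(D_v)_{jj}=s_{ej}\partial_vU_{ej}$. By Lemma 10(b), the operator norm of $\mathrm E[\zeta\zeta^{\mathsf T}]$ is at most
$$
k^2\min\{1/\eta,\rho(t)\}^2\le k^2\rho(t)/\eta .
$$
The matrix $-\nabla^2f_e$ is positive semidefinite and has trace at most $\gamma$. Together with (3), this gives
$$
\mathrm E[X_e]\ge-\Big(3+\frac\gamma2\Big)\frac{k^2}\eta\rho(t). \tag{4}
$$

**Summing over the steps.** We have $\sum_th\rho(t)\le2/\sqrt{2\pi}<4/5$. The Taylor remainders add up to $O(\sqrt h)$. Since $X_e$ is bounded, the martingale sum
$$
W_e=\sum_th\big(X_e-\mathrm E[X_e\mid\text{past}]\big)
$$
has variance $O(h)$. By (4), the final state $z$ satisfies
$$
F_e(1,z)\ge F_e(0,0)-\frac45\cdot\frac{(3+\gamma)k^2}\eta-|W_e|-O(\sqrt h).
$$
The instance is fixed and finite. By Chebyshev's inequality, $\max_e|W_e|$ tends to $0$ in probability as $h\to0$. For sufficiently small $h$, some outcome therefore satisfies the claimed bound at every edge. ∎

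## 4 Chromatic index: a square-root error term

We first apply Lemma 9 to linear functions.

*Proof of Lemma 4.* Take $r=\gamma=0$ and $f_e(y)=\sum_{j\in J_e}y_j$. Let $z$ be given by Lemma 9, and put $p_{vj}=\sigma(z_{vj}/\eta)$. Since $\sigma(-x)=1-\sigma(x)$, the polynomials
$$
G_e(p)=\sum_{j\in J_e:\,s_{ej}=1}\ \prod_{v\in e}p_{vj}+\sum_{j\in J_e:\,s_{ej}=-1}\ \prod_{v\in e}(1-p_{vj})
$$
satisfy $G_e(p)\ge\frac12(1-\eta\Lambda)|J_e|-3k^2/\eta$.

We round the vectors $p_v$ one vertex at a time. When all other vectors are fixed, each $G_e$ is an affine function of $p_v$ whose linear coefficients lie in $[-1,1]$. By Observation 7, each variable $p_{vj}$ occurs in at most two of these functions. Lemma 8 thus makes $p_v$ integral while changing $G_e$ by at most $2$ if $v\in e$, and not at all otherwise. In total, each $G_e$ decreases by at most $2k$.

For the resulting integral $p$, set $x_{vj}=2p_{vj}-1$ and $N_j=N_j(x)$. Then $G_e(p)$ counts the indices $j\in J_e$ with $e\in N_j$. In addition, $e\in N_j$ for the $(n(e)-|J_e|)/2$ indices with $e\in M_j^+\cap M_j^-$. Since $|J_e|\le n(e)$, the claim follows. ∎

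*Proof of Theorem 3.* Write $d=d(H)$ and $a=\lfloor\chi'_f(H)\rfloor+1$. We work in the underlying simple hypergraph and let $m_e$ be the multiplicity of its edge $e$ in $H$.

An optimal fractional coloring yields weights $w_M$ on the matchings of the simple hypergraph, with total weight $\chi'_f(H)<a$ and with $\sum_{M\ni e}w_M\ge m_e$. For a sufficiently large $T$, take $\lceil2^Tw_M\rceil$ copies of each $M$ and pad with empty matchings. This gives $2^Ta$ matchings, at least $2^Tm_e$ of which contain $e$.

For $i=T,\dots,1$, pair the current $2^ia$ matchings arbitrarily and apply Lemma 4 with
$$
\eta_i=2k\sqrt{\frac d{\Lambda2^ia}} .
$$
Let $n_i(e)$ be the number of matchings containing $e$ when $2^ia$ matchings remain. Then
$$
n_{i-1}(e)\ge\frac{n_i(e)}2-\lambda_i(e),\qquad\text{where }\lambda_i(e)=\frac{\eta_i\Lambda\,n_i(e)}2+\frac{3k^2}{\eta_i}+2k .
$$
It follows that $n_0(e)\ge m_e-\sum_{i=1}^T2^{1-i}\lambda_i(e)$.

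Every vertex $v$ lies in at most $d\le a$ distinct edges and satisfies $\sum_{e\ni v}n_i(e)\le2^ia$. Hence
$$
\sum_{e\ni v}\lambda_i(e)\le\frac{\eta_i\Lambda2^ia}2+\frac{3k^2d}{\eta_i}+2kd\le\frac92k\sqrt{\Lambda d\,2^ia}.
$$
The final $a$ matchings color $\min\{m_e,n_0(e)\}$ copies of each edge $e$. The uncolored copies have maximum degree at most
$$
\frac92k\sqrt{\Lambda da}\sum_{i\ge1}2^{1-i/2}\le22k\sqrt{\Lambda da}.
$$
Coloring them with new colors by (1) gives $\chi'(H)\le a+22k^2\sqrt{\Lambda da}$. The theorem follows from $a\le\chi'_f(H)+1\le2\chi'_f(H)$ and $22\sqrt2+1<33$. ∎

## 5 Bounded degree: optimality of the error term

We construct a graph in which every large independent set is close to one of a few explicit sets. Any collection of $O(b)$ of these sets covers the graph unevenly. The construction combines the conflict graph of [9] with the expander replacement of [22].

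We use two known results. First, there is a constant $D$ such that every finite set carries a multigraph of maximum degree at most $D$ in which each set $X$ of at most half the vertices has at least $|X|$ outgoing edges (see, e.g., [8]). We call such a multigraph an *expander*.

For the second result, let $P$ be the set of the six non-constant vectors in $\{\pm1\}^3$. We view $\tau=(\tau_1,\dots,\tau_n)\in P^n$ also as a triple of vectors $\tau^1,\tau^2,\tau^3\in\{\pm1\}^n$. If $\tau$ is uniform, then so is each $\tau^i$.

**Theorem 12 (Kalai [15] and Friedgut, Kalai and Naor [11]; see [21, Section 2.5]).** There is an absolute constant $C_0$ with the following property. Suppose that $g\colon\{\pm1\}^n\to\{\pm1\}$ satisfies $(g(\tau^1),g(\tau^2),g(\tau^3))\in P$ for at least a $(1-\beta)$-fraction of all $\tau\in P^n$. Then, for some coordinate $l$ and sign $s$, we have $g(x)=sx_l$ for all but at most a $C_0\beta$-fraction of all $x$.

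*Proof of Theorem 6.* Call $\tau\in P^n$ *balanced* if each element of $P$ occurs at least $n/(6+1/b)$ times in it. By the law of large numbers, we can fix $n$ so that at most a $1/(7b)$-fraction of all $\tau$ are unbalanced.

An *occurrence* of $x\in\{\pm1\}^n$ is a pair $(\tau,i)$ with $\tau\in P^n$ and $\tau^i=x$. For every $x$, place an expander on its occurrences. The graph $G$ has a vertex $(\tau,p)$ for every balanced $\tau$ and every $p\in P$. Two distinct vertices $(\tau,p)$ and $(\tau',p')$ are adjacent if

- $\tau=\tau'$, or
- some occurrences $(\tau,i)$ and $(\tau',i')$ are adjacent in an expander and $p_i\ne p'_{i'}$.

The maximum degree of $G$ is at most $\Delta_0=5+9D$. For each coordinate $l$, the set $\{(\tau,\tau_l)\mid\tau\text{ balanced}\}$ is independent. Every vertex lies in at least $n/(6+1/b)$ of these $n$ sets. Hence
$$
b\,\chi_f(G)\le6b+1. \tag{5}
$$

Now consider a $b$-fold coloring with $a=6b+t$ colors. We have $t\ge0$, because $G$ contains cliques of size six. We may assume $t\le b$, as otherwise the bound is immediate.

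**Decoding the colors.** Fix a color $c$. If some vertex $(\tau,p)$ receives $c$, then $p$ is unique, and we set $c(\tau)=p$. Otherwise we say that $c$ *misses* $\tau$, and we choose $c(\tau)\in P$ arbitrarily. Let $\beta_c$ be the fraction of all $\tau\in P^n$ that $c$ misses. Every balanced $\tau$ is missed by exactly $t$ colors, so
$$
\sum_c\beta_c\le t+\frac a{7b}\le t+1. \tag{6}
$$

Give the occurrence $(\tau,i)$ the value $c(\tau)_i$, and let $g_c(x)$ be a majority value among the occurrences of $x$. Since the color class of $c$ is independent, every expander edge whose ends have different values has an end at a missed $\tau$. There are at most $3D\beta_c6^n$ such edges. By expansion, at most this many occurrences disagree with their majority. For uniform $\tau\in P^n$, we thus have
$$
\Pr\big[c(\tau)\ne(g_c(\tau^1),g_c(\tau^2),g_c(\tau^3))\big]\le3D\beta_c .
$$
Theorem 12 provides a coordinate $l(c)$ and a sign $s(c)$ with
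$$
\Pr[c(\tau)\ne s(c)\tau_{l(c)}]\le C_1\beta_c,\qquad\text{where }C_1=3D(1+3C_0). \tag{7}
$$

**Comparing two counts.** The set $P_0=\{p\in P\mid p_1=p_2\}$ has two elements and is closed under negation. Let
$$
Y=|\{c\mid\tau_{l(c)}\in P_0\}|-\frac a3,\qquad Y'=|\{c\mid c(\tau)\in P_0\}|-\frac a3 .
$$
For balanced $\tau$, the count in $Y'$ lies between $2b$ and $2b+t$. Hence $\mathrm E|Y'|\le t+1$. By (6) and (7),
$$
\mathrm E|Y|\le(C_1+1)(t+1).
$$

On the other hand, let $a_l$ be the number of colors with $l(c)=l$. Then $Y=\sum_la_l(I_l-\frac13)$, where the $I_l$ are independent Bernoulli variables with mean $\frac13$. This gives $\mathrm E[Y^2]=\frac29\sum_la_l^2\ge\frac29a$ and $\mathrm E[Y^4]\le3\,\mathrm E[Y^2]^2$. By Hölder's inequality,
$$
\mathrm E|Y|\ge\frac{\mathrm E[Y^2]^{3/2}}{\mathrm E[Y^4]^{1/2}}\ge\sqrt{\frac{2a}{27}}\ge\frac23\sqrt b .
$$
Combining the two bounds with (5) yields
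$$
\chi_b(G)-b\,\chi_f(G)\ge\frac{2\sqrt b}{3(C_1+1)}-2,
$$
which proves the theorem. ∎

## 6 The list chromatic index

As in [2], we assign a matching to every color that occurs in a list. An edge may then use the colors of its list whose matchings contain it. Parallel edges can have different lists, so several counts must be controlled for each edge.

### 6.1 Halving several counts at once

We keep the notation of Section 2.2.

**Lemma 13.** For every $k$ there is an $m^*$ such that the following holds for all integers $m\ge m^*$. For each edge $e$, let $\mathcal S_e$ be a family of at most $m$ subsets of $J_e$, each of size at most $m$. Then there is an $x\in\{\pm1\}^{V\times J}$ such that, for all $e$ and all $S\in\mathcal S_e$,
$$
|\{j\in S\mid e\in N_j(x)\}|\ge\frac{|S|}2-m^{7/8}.
$$

*Proof.* We may assume that every family $\mathcal S_e$ is nonempty. Set $\eta=m^{-1/2}$, $r=\ln m$ and $\theta=m^{-3/4}$. Write $g_S(y)=\sum_{j\in S}(y_j-\frac12)$ and
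$$
f_e(y)=-\frac1\theta\ln\sum_{S\in\mathcal S_e}\exp(-\theta g_S(y)).
$$
This function is smooth and concave, and
$$
\min_Sg_S(y)-\frac{\ln m}\theta\le f_e(y)\le\min_Sg_S(y).
$$
Let $\pi_j$ be the probability that $j\in S$ when $S\in\mathcal S_e$ is chosen with probability proportional to $\exp(-\theta g_S(y))$. Then $\partial_jf_e=\pi_j$ and $\partial_j^2f_e=-\theta\pi_j(1-\pi_j)$. Since $\sum_j\pi_j\le m$, Lemma 9 applies with $\gamma=\theta m=m^{1/4}$. It gives a $z$ such that, for all $e$ and $S\in\mathcal S_e$,
$$
g_S(y_e(z))\ge-\frac12\sqrt m\,(\ln m+\Lambda)-m^{3/4}\ln m-(3+m^{1/4})k^2\sqrt m\ge1-m^{7/8}.
$$
The last inequality holds when $m$ is large in terms of $k$.

Let $x_{vj}=1$ if $z_{vj}>0$, and $x_{vj}=-1$ otherwise. If $j\in J_e$ and $e\notin N_j(x)$, then $s_{ej}z_{vj}\le0$ for some $v\in e$, and so $y_{ej}(z)\le\sigma(-r)\le1/m$. Therefore
$$
|\{j\in S\mid e\in N_j(x)\}|\ge\sum_{j\in S}y_{ej}(z)-1\ge\frac{|S|}2-m^{7/8}. \qquad ∎
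$$

### 6.2 Coloring from lists

**Lemma 14.** For all $k$ and $\varepsilon>0$ there is a $b$ such that every $k$-bounded multihypergraph $H_0$ satisfies $\chi'_\ell(bH_0)\le\lceil(1+\varepsilon)b\,\chi'_f(H_0)\rceil$.

*Proof.* For an integer $b\ge\max\{m^*,8^8\}$, define
$$
m_0=b,\qquad m_i=2m_{i-1}+2\lceil3m_{i-1}^{7/8}\rceil .
$$
Then $m_i\ge2^ib$ and $m_i\le2m_{i-1}(1+4m_{i-1}^{-1/8})\le3m_{i-1}$. In particular,
$$
\frac{m_i}2-m_i^{7/8}\ge m_{i-1}. \tag{8}
$$
The sum $\sum_{i\ge0}(2^ib)^{-1/8}$ tends to $0$ as $b\to\infty$. We can therefore fix $b=b(k,\varepsilon)$ so that $m_i\le(1+\varepsilon/2)2^ib$ for all $i$.

Give each edge $\hat e$ of $bH_0$ a list $L(\hat e)$ of size $\ell=\lceil(1+\varepsilon)b\,\chi'_f(H_0)\rceil$, and write $e$ for the corresponding edge of $H_0$. A *level-$i$ system* assigns to every color $c$ a sequence of $2^i$ matchings of $H_0$. The *score* of $\hat e$ is the number of matchings containing $e$, summed over the sequences of all colors $c\in L(\hat e)$. A level-$i$ system is *good* if every score is at least $m_i$.

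**A good system at a high level.** Let $w$ be an optimal fractional coloring of $H_0$, and let $R$ be the number of matchings of $H_0$. Assign to every color $\lfloor2^Tw_M/\chi'_f(H_0)\rfloor$ copies of each matching $M$, padded with empty matchings to length $2^T$. Every score is at least
$$
\ell\Big(\frac{2^T}{\chi'_f(H_0)}-R\Big)\ge(1+\varepsilon)2^Tb-\ell R .
$$
For sufficiently large $T$, this is at least $m_T$.

**Descending one level.** Take a good level-$i$ system with $i\ge1$. Pair the matchings within each color, and let $J$ be the set of all pairs of all colors. For an edge $\hat e$, consider the pairs whose color lies in $L(\hat e)$. Let $n_2$ be the number of these pairs in which both matchings contain $e$, and let $S'\subseteq J_e$ be the set of those in which exactly one does. Then $2n_2+|S'|\ge m_i$.

Choose $S_{\hat e}\subseteq S'$ of size $\min\{|S'|,m_i\}$, so that still $2n_2+|S_{\hat e}|\ge m_i$. Let $\mathcal S_e$ consist of the sets $S_{\hat e}$ for the $b\le m_i$ copies of $e$. Apply Lemma 13 with $m=m_i$, and replace each pair $j$ by $N_j(x)$. By (8), the new score of $\hat e$ is at least
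$$
n_2+\frac{|S_{\hat e}|}2-m_i^{7/8}\ge m_{i-1}.
$$
This is a good level-$(i-1)$ system.

**The coloring.** At level $0$, every color $c$ has a single matching $N_c$. Each of the $b$ copies of $e$ has at least $b$ colors $c$ in its list with $e\in N_c$. We greedily give the copies distinct colors of this kind. Two edges of $bH_0$ that receive the same color $c$ come from different edges of $N_c$, so they are disjoint. ∎

*Proof of Theorem 2.* Let $b$ be given by Lemma 14. Round every multiplicity in $H$ up to a multiple of $b$. The result has the form $bH_0$, and the added edges have maximum degree at most $b\,d(H)$. By subadditivity and (1),
$$
b\,\chi'_f(H_0)=\chi'_f(bH_0)\le\chi'_f(H)+kb\,d(H).
$$
Since $H$ is contained in $bH_0$, Lemma 14 gives
$$
\chi'_\ell(H)\le(1+\varepsilon)\chi'_f(H)+(1+\varepsilon)kb\,d(H)+1 .
$$
The theorem follows with $K=(1+\varepsilon)kb+1$. ∎
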